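\documentclass[aps,eqsecnum,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{A Convergent End-to-End Distribution of Wormlike Chains,\\
Uniform in the Persistence Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the end-to-end distribution of a wormlike chain
in three dimensions. It is linear in the $N$ lowest even moments and has no
fitted parameter. We prove that its error is at most $C\exp(-cN^{1/3})$, both in
total probability and pointwise relative to the height of the peak, with constants
independent of contour length and persistence length. The exponent $1/3$ is optimal
for expressions of this form, and it improves to $2/3$ at fixed stiffness. The proof
uses complex Lorentz boosts to show that the distribution is analytic below full
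extension, with bounds that hold from the rod to the coil.
\end{abstract}
\maketitle

\section{Introduction}

A wormlike chain of contour length $L$ and persistence length $\xi$ is described by
its unit tangent ${\bf u}(s)$. With lengths measured in units of $L$, its end-to-end
vector ${\bf r}={\bf R}/L$ in three dimensions has the probability density
\begin{equation}
P(r)\propto\int{\cal D}{\bf u}\;
\delta^{(3)}\!\left({\bf r}-\int_0^1ds\,{\bf u}(s)\right)
\exp\left\{-\frac1{4t}\int_0^1ds\,[{\bf u}'(s)]^2\right\},
\qquad t\equiv\frac{L}{2\xi}.
\label{path}
\end{equation}
This means that ${\bf u}(s)$ is Brownian motion on the unit sphere, generated by $t$
times the Laplacian and started from the uniform distribution. The chain is rodlike
for small $t$ and coiled for large $t$.

Let $z(s)$ be a Cartesian component of ${\bf u}(s)$, and let $X_s=\int_0^sds'z(s')$.
By isotropy, the density $p_t(x)$ of $X_1$ satisfies
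\begin{equation}
P(r)=-\frac{p_t'(r)}{2\pi r},\qquad \av{r^{2n}}=(2n+1)\av{X_1^{2n}}.
\label{iso}
\end{equation}
The generating function of $X_s$ is given by a Schr\"odinger equation in imaginary time,
\begin{equation}
\av{e^{\lambda X_s}}=\frac12\int_{-1}^1dz\,\psi(z,s),\qquad
\partial_s\psi=(t\Delta+\lambda z)\psi,\qquad \psi(z,0)=1,
\label{schr}
\end{equation}
where $\Delta=\partial_z(1-z^2)\partial_z$. The operator $-\Delta$ is self-adjoint in
$L^2[-1,1]$, whose norm we write as $\|\cdot\|$, and has the quadratic form
\begin{equation}
{\cal E}(\psi)=\int_{-1}^1dz\,(1-z^2)|\psi'|^2 .
\end{equation}
Its eigenfunctions are the Legendre polynomials ${\cal P}_l$. The averages
$m_{j,l}=\langle X_s^j\,{\cal P}_l(z(s))\rangle$ obey the well-known recursion
\cite{HU,Yam}
\begin{equation}
\frac{dm_{j,l}}{ds}=-t\,l(l+1)\,m_{j,l}
+\frac{j}{2l+1}\left[(l+1)\,m_{j-1,l+1}+l\,m_{j-1,l-1}\right],
\qquad m_{j,l}(0)=\delta_{j0}\delta_{l0}.
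\label{rec}
\end{equation}
Only $l\le j$ occurs, so each moment $\av{r^{2n}}=(2n+1)m_{2n,0}(1)$ is an elementary
function of $t$, found in a finite number of steps.

Hamprecht and Kleinert \cite{HK} computed these moments by another recursion and
approximated $P$ by fitting a trial function to three of them. Here we replace the
fit by the formula (\ref{main}) and prove the error bound (\ref{bound}), which holds
for all $t$ at once. The proof needs two properties of $P$, its analyticity
(Sec.~\ref{sec:boost}) and its decay away from the peak (Sec.~\ref{sec:tails}).

Throughout, $C$ and $c$ are positive absolute constants that may change from line to
line. We also write
\begin{equation}
H\equiv\max(t^{-1},t^{3/2})\ge1,
\end{equation}
which will turn out to be the order of magnitude of $\max P$.

\section{Complex Boosts of the Schr\"odinger Equation}
\label{sec:boost}

If $s$ is read as time, the chain is the path of a particle moving at unit speed.
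A Lorentz boost with velocity $v$ acts on $z$ by
\begin{equation}
M_v(z)=\frac{z+v}{1+vz},\qquad M_v'(z)=\frac{1-v^2}{(1+vz)^2}.
\end{equation}
For real $|v|<1$ the substitution $z\to M_v(z)$ preserves the interval $[-1,1]$ and
the form ${\cal E}$, and it replaces $\Delta$ by $(M_v')^{-1}\Delta$. We shall use this
to move the extension of the chain into a coefficient of the Schr\"odinger equation,
where it can be made complex. The device is related to complex scaling \cite{AC} and
to the parameter trick for parabolic equations \cite{Ang}.

Consider the function
\begin{equation}
F(k;\tau,v)=\frac12\int_{-1}^1\frac{dz}{(1+vz)^2}\;e^{\hat B}(1+vz),\qquad
\hat B=\frac{\tau(1+vz)^3}{1-v^2}\,\Delta+ikz ,
\label{F}
\end{equation}
for real $k$ and complex parameters in the region
\begin{equation}
|\tau/t-1|<\delta_0,\qquad |v|<\delta_0,
\label{region}
\end{equation}
where $\delta_0$ is a small absolute constant. By (\ref{schr}),
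$F(k;t,0)=\av{e^{ikX_1}}$. We first bound $F$ and then relate it to $P$.

A substitution $z\to M_w(z)$ with real $|w|<\delta_0$ gives
\begin{equation}
F=\frac12\int_{-1}^1dz\,g_1\,e^{\hat B_w}g_0,\qquad \hat B_w=A\Delta+ikM_w,
\label{Fw}
\end{equation}
where
\begin{equation}
g_0=1+vM_w,\qquad g_1=\frac{M_w'}{g_0^2},\qquad
A=\frac{\tau g_0^3}{(1-v^2)M_w'} .
\end{equation}
Now let $w$ be complex, $|w|<\delta_0$. If $\delta_0$ is small, we have on $[-1,1]$
\begin{equation}
\re A\ge\tfrac34t,\qquad |A|\le2t,\qquad |A'|\le Ct(|v|+|w|),
\label{A}
\end{equation}
and the functions $g_0$ and $Ag_1/t$ are bounded by $C$ together with two derivatives.
Hence $-\hat B_w$ is given by a closed sectorial form, which has the same domain as
${\cal E}$ and depends holomorphically on $\tau,v,w$. The semigroup of such a family is
holomorphic in the parameters \cite{Kato}. Thus $F$ is holomorphic in the region
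(\ref{region}). Moreover, the right-hand side of (\ref{Fw}) is constant for real $w$,
so it equals $F$ for complex $w$ as well.

Let $k\ge0$ and take $w=i\epsilon$ with $0\le\epsilon<\delta_0$; for $k<0$ the sign of
$w$ is reversed. Then
\begin{equation}
\im M_w=\frac{\epsilon(1-z^2)}{1+\epsilon^2z^2}\ge\frac\epsilon2(1-z^2).
\label{imM}
\end{equation}
We integrate by parts and bound the cross term by
$\max|A'|\,{\cal E}^{1/2}\|\psi\|\le t{\cal E}/4+\max|A'|^2\|\psi\|^2/t$. This gives
\begin{equation}
\re\int dz\,\bar\psi\hat B_w\psi\le
-\frac t2\left[{\cal E}(\psi)+\frac{k\epsilon}t\int dz\,(1-z^2)|\psi|^2\right]
+C_1t(|v|^2+\epsilon^2)\|\psi\|^2 .
\label{energy}
\end{equation}
To estimate the bracket, expand $\int dz\,(1-z^2)|\psi'-\gamma z\psi|^2\ge0$ for
$\gamma\ge0$ and integrate the cross term by parts. The result is
${\cal E}+(\gamma^2+3\gamma)\int dz\,(1-z^2)|\psi|^2\ge2\gamma\|\psi\|^2$.
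With $\mu=\gamma^2+3\gamma$ it follows that
\begin{equation}
{\cal E}(\psi)+\mu\int dz\,(1-z^2)|\psi|^2\ge\tfrac12\min(\mu,\sqrt\mu)\,\|\psi\|^2 .
\end{equation}
We now choose $\epsilon=\epsilon_0\min(1,k/t)$, where $\epsilon_0<\delta_0$ and
$\epsilon_0\le1/(8C_1)$, and put $\phi=\min(k^2/t,\sqrt{kt})$. Both for $k\le t$ and for
$k\ge t$ one has $\min(k\epsilon,\sqrt{k\epsilon t})\ge\epsilon_0\phi$ and
$t\epsilon^2\le\epsilon_0^2\phi$. Therefore
\begin{equation}
\|e^{s\hat B_w}\|\le\exp\left\{s\left(C_1t|v|^2-\epsilon_0\phi/8\right)\right\},
\qquad |F|\le Ce^{C_1t|v|^2-c\phi}.
\label{semi}
\end{equation}

For stiff chains we need an additional factor $1/k$. Let $t\le1\le k$, so that
$\epsilon=\epsilon_0$ and $\phi=\sqrt{kt}$. Let $g$ be either $g_0$ or $Ag_1/t$, and put
$\chi_s=e^{iksM_w}g$. By (\ref{imM}),
\begin{equation}
|\Delta\chi_s|\le C\left[1+ks+k^2s^2(1-z^2)\right]e^{-\epsilon_0ks(1-z^2)/2}
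\le C(1+ks)\,e^{-\epsilon_0ks(1-z^2)/4}.
\end{equation}
Hence $\|\Delta\chi_s\|\le C(1+ks)^{1/2}$, and similarly
$\|\chi_s\|\le C(1+ks)^{-1/2}$. Duhamel's formula
\begin{equation}
e^{\hat B_w/4}g=\chi_{1/4}+\int_0^{1/4}ds\,e^{(1/4-s)\hat B_w}A\Delta\chi_s
\end{equation}
then shows that $\|e^{\hat B_w/4}g\|\le Ck^{-1/2}(1+kt)$. A second application of
$e^{\hat B_w/4}$ gives, by (\ref{semi}),
$\|e^{\hat B_w/2}g\|\le Ck^{-1/2}e^{-c\sqrt{kt}}$. The operator $\hat B_w$ is symmetric
for the bilinear form $\int dz\,\psi_1\psi_2/A$, so
\begin{equation}
|F|=\frac12\left|\int\frac{dz}A\,\bigl(e^{\hat B_w/2}Ag_1\bigr)
\bigl(e^{\hat B_w/2}g_0\bigr)\right|\le\frac Ck\,e^{-c\sqrt{kt}}
\qquad(t\le1\le k).
\label{stiff}
\end{equation}
For real coefficients, decay estimates of this kind were obtained by hypocoercivity in
Ref.~\cite{CDG}, with logarithmic factors in the $1/k$ law.

Define $f(x;\tau,v)=(2\pi)^{-1}\int dk\,e^{-ikx}F(k;\tau,v)$ for real $x$. Integrating
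(\ref{semi}) and (\ref{stiff}) over $k$, we see that $f$ is holomorphic in the region
(\ref{region}), smooth in $x$, and bounded by
\begin{equation}
|f|+|\partial_xf|\le C\max(t,t^{-1})\,e^{C_1t|v|^2}.
\label{fbound}
\end{equation}
In particular, $p_t(x)=f(x;t,0)$ is jointly continuous in $t$ and $x$. The density $P$ is
smooth, since its Fourier transform is $F(|{\bf k}|;t,0)$.

We turn to the meaning of $f$ for $v\ne0$. Let $\tau$ and $v$ be real. For a chain
generated by $\tau\Delta$, the density of $X_s$ is $G(s,x)=s^{-1}p_{\tau s}(x/s)$. It is
supported in the cone $|x|\le s$. For $\re E>|\re\lambda|$, Eq.~(\ref{schr}) gives
\begin{equation}
\int ds\,dx\,e^{-Es+\lambda x}G(s,x)=\frac12\int_{-1}^1dz\,\varphi,\qquad
(E-\lambda z-\tau\Delta)\varphi=1 .
\label{laplace}
\end{equation}
In the equation for $\varphi$ we substitute $z\to M_v(z)$ and multiply by $1+vz$. With
$E'=E-v\lambda$ and $\lambda'=\lambda-vE$, it becomes
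\begin{equation}
\left[E'-\lambda'z-\frac{\tau(1+vz)^3}{1-v^2}\Delta\right]\varphi=1+vz .
\end{equation}
Choose $\lambda'=ik$ and $E'$ large and positive, which is compatible with
$\re E>|\re\lambda|$. The integral over $\varphi$ in (\ref{laplace}) is then $1-v^2$ times
the Laplace transform, in $s'$, of the expression (\ref{F}) with $e^{\hat B}$ replaced by
$e^{s'\hat B}$. On the left of (\ref{laplace}) we put $s=s'+vx'$ and $x=x'+vs'$. This
preserves the cone, has Jacobian $1-v^2$, and turns the exponent into $-E's'+ikx'$.

The two functions of $s'$ under the Laplace integrals are continuous for $s'>0$, so
they are equal. At $s'=1$, Fourier inversion yields $G(1+vx,x+v)=f(x;\tau,v)$. Setting
$\tau=t/(1+vx)$, we arrive at the exact identity
\begin{equation}
p_t\!\left(\frac{x+v}{1+vx}\right)=(1+vx)\,f\!\left(x;\frac t{1+vx},v\right),
\qquad -1<x<1 .
\label{boost}
\end{equation}

The right-hand side is holomorphic for $|v|\le\delta_0/4$. It continues $p_t$ analytically
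to a disc around each $x$. Two overlapping discs share a real segment, so the
continuations agree. Differentiating (\ref{boost}) with respect to $x$ gives
\begin{equation}
p_t'\!\left(\frac{x+v}{1+vx}\right)=\frac{(1+vx)^2}{1-v^2}
\left[vf+(1+vx)\,\partial_xf-v\tau\,\partial_\tau f\right].
\end{equation}
By Cauchy's estimate, $\tau\partial_\tau f$ also obeys the bound (\ref{fbound}). Let
$\delta\le\delta_1\equiv\delta_0/8$. A complex point $\zeta$ with
$|\zeta-x|\le\delta(1-x^2)$ corresponds to $v=(\zeta-x)/(1-x\zeta)$, so that
$|v|\le2\delta$. At such a point, $|p_t'(\zeta)|\le C\max(t,t^{-1})e^{Ct\delta^2}$.

It remains to divide by $\zeta$, as in (\ref{iso}). Put $\delta_*=\min(\delta_1,t^{-1/2})$.
For $|\zeta|\ge\delta_*$ the division costs a factor $1/\delta_*\le C\max(1,\sqrt t)$. For
$|\zeta|\le\delta_*$ the quotient is holomorphic because $p_t'$ is odd, and we apply the
maximum principle on the circle $|\zeta|=\delta_*$. We have shown that $P$ is analytic on
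$-1<x<1$, and that for all $t>0$
\begin{equation}
|P(\zeta)|\le CH\,e^{Ct\delta^2}\qquad\text{whenever}\quad
|\zeta-x|\le\delta(1-x^2),\quad 0\le\delta\le\delta_1 .
\label{analytic}
\end{equation}

\section{Tails of the Distribution}
\label{sec:tails}

We begin with two exponential moments. The variable
$y=1-{\bf u}(s)\cdot{\bf u}(s')$ diffuses with generator
$t\Delta=t\,\partial_y\,y(2-y)\,\partial_y$, and $\Delta y^n\le2n^2y^{n-1}$. By induction,
$\av{y^n}\le n!\,(2t|s-s'|)^n$. Since $1-r^2=\int_0^1\!\int_0^1ds\,ds'\,y$ and the mean of
$|s-s'|$ is $1/3$, Minkowski's inequality gives
\begin{equation}
\av{(1-r^2)^n}\le n!\,(2t/3)^n,\qquad \av{e^{(1-r^2)/t}}\le3 .
\label{rod}
\end{equation}
Next, for real $\lambda$,
\begin{equation}
\lambda\int dz\,z|\psi|^2=\frac\lambda2\int dz\,(1-z^2)\,\partial_z|\psi|^2
\le t\,{\cal E}(\psi)+\frac{\lambda^2}{4t}\|\psi\|^2 .
\end{equation}
Thus (\ref{schr}) implies $\av{e^{{\bf h}\cdot{\bf r}}}\le e^{h^2/4t}$ for every real vector
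${\bf h}$. Averaging over a Gaussian ${\bf h}$ with variance $t$ per component, we find
\begin{equation}
\av{e^{tr^2/2}}\le2^{3/2}<3 .
\label{coil}
\end{equation}
By (\ref{rod}) for $t\le1$ and (\ref{coil}) for $t\ge1$, half of the probability lies in a
volume at most $C/H$. Together with (\ref{analytic}) this shows that
\begin{equation}
cH\le\max P\le CH .
\label{peak}
\end{equation}

Near full extension we consider $S(q)=\Prob(1-r^2\le q)$. Cut the chain into $n\ge t$ equal
pieces. Each is a chain with parameter $t'=t/n\le1$. Let $r_j$ be its end-to-end distance
divided by its own length, and let $q_j=1-r_j^2$. The $q_j$ are independent, by the Markov
property and rotational invariance. Because $1-r^2=\min_{\bf c}\int ds\,|{\bf u}-{\bf c}|^2$,
we have $1-r^2\ge n^{-1}\sum_jq_j$. Furthermore,
\begin{equation}
\av{q_j}=\int_0^1\!\!\int_0^1ds\,ds'\left(1-e^{-2t'|s-s'|}\right)
\ge\frac{2t'}3-\frac{t'^2}3\ge\frac{t'}3,\qquad \av{q_j^2}\le\frac{8t'^2}9 .
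\end{equation}
It follows that $\av{e^{-3q_j/8t'}}\le1-\frac18+\frac1{16}\le e^{-1/16}$, and therefore
$S(q)\le\exp(3n^2q/8t-n/16)$. For $q\le1/24$ and $t\ge12q$ we may take
$n=\lfloor t/12q\rfloor$, which gives $S(q)\le e^{-n/32}$. Hence
\begin{equation}
S(q)\le3\,e^{-t/(384q)}\qquad(q\le1/24),
\label{Supper}
\end{equation}
the case $t<12q$ being trivial. Using (\ref{coil}) where $1-x^2>1/24$, we obtain
$\Prob(r\ge x)\le3\exp[-ctx^2/(1-x^2)]$ for all $0\le x<1$.

These estimates can be turned into a pointwise bound. Put
\begin{equation}
W(x)=\frac{1-x^2}t+\frac{tx^2}{1-x^2}.
\end{equation}
By (\ref{analytic}) and Cauchy's estimate, $|P'(r)|\le CH/[\delta_*(1-r^2)]$. Fix
$0\le x<1$, and let $\mu=P(x)/\max P$ and $h=c_0\mu\delta_*(1-x^2)$, with $c_0$ a small
absolute constant. In the shell $x\le r\le x+h$ we then have $1-r^2\ge(1-x^2)/2$ and
$P(r)\ge P(x)/2$.

By (\ref{rod}) and the bound on $\Prob(r\ge x)$, this shell has probability at most
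$3e^{-cW(x)}$. Its volume is at least $h(x+h)^2$, and $x+h\ge c\mu\delta_*$. Its
probability is therefore at least $c\mu^4H\delta_*^3(1-x^2)$. Since
$H\delta_*^3\ge c\max(1,t^{-1})$, we get
\begin{equation}
\mu^4\le C\,\frac{\min(1,t)}{1-x^2}\,e^{-cW(x)}\le C\,[1+W(x)]\,e^{-cW(x)} .
\end{equation}
Thus, for all $t>0$ and $0\le r<1$,
\begin{equation}
P(r)\le CH\,e^{-cW(r)} .
\label{tail}
\end{equation}

\section{From $N$ Moments to a Convergent Distribution}
\label{sec:formula}

Let $N\ge1$. We expand $P$ in a window $a\le r^2\le b$ that depends on both the stiffness
and the order,
\begin{equation}
a=\max\left(0,\,1-\frac{NL}\xi\right),\qquad
b=\min\left(1,\,\frac{8N\xi}L\right),\qquad
\ell=b-a,\qquad \rho^2=\frac{r^2-a}\ell .
\label{window}
\end{equation}
The approximation is zero outside the window, and inside it is
\begin{equation}
\boxed{\;P^{(N)}(r)=\frac{\rho}{4\pi\ell\,r}\sum_{n=0}^N(4n+3)\av{Q_n}\,Q_n(\rho)\;}
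\label{main}
\end{equation}
with
\begin{equation}
Q_n(\rho)=\frac{{\cal P}_{2n+1}(\rho)}\rho
=\sum_{j=0}^n\frac{(-1)^{n-j}\,(2n+2j+1)!!}{2^{n-j}\,(n-j)!\,(2j+1)!}\,\rho^{2j}.
\end{equation}
The average $\av{Q_n}$ is taken over all chains, inside the window or not. It is thus an
explicit linear combination of $1,\av{r^2},\dots,\av{r^{2n}}$, all known from (\ref{rec}).
Since $r\,dr=\ell\rho\,d\rho$ and
$\int_0^1d\rho\,\rho^2Q_nQ_{n'}=\delta_{nn'}/(4n+3)$, the function $P^{(N)}$ is normalized
and reproduces $\av{r^2},\dots,\av{r^{2N}}$ exactly.

Our main result is that, for all $L$, $\xi$ and $N$,
\begin{equation}
\boxed{\;\int d^3r\,\bigl|P-P^{(N)}\bigr|+\frac{\sup|P-P^{(N)}|}{\max P}
\le C\,e^{-c\Phi}\le C\,e^{-cN^{1/3}}\;}
\label{bound}
\end{equation}
where
\begin{equation}
\Phi=\begin{cases}
N^{1/3}, & L/\xi\le1/N,\\
(N^2L/\xi)^{1/3}, & 1/N\le L/\xi\le N,\\
N, & L/\xi\ge N.
\end{cases}
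\end{equation}
The rest of this section is the proof.

At most one end of the window differs from that of $[0,1]$. If $a>0$, then $b=1$ and
$\ell=2Nt$. If $b<1$, then $a=0$, $b=4N/t$ and $\Phi=N$. From the definitions,
\begin{equation}
\Phi\le N\le\Phi^3,\qquad tb\le4\Phi,\qquad
\Phi^3\le\frac{2tN^2}\ell\le8\Phi^3\quad\text{if } b=1 .
\label{Phi}
\end{equation}
In particular, any fixed power of $N$ can be absorbed into $Ce^{-c\Phi}$.

We first remove an outer region ${\cal O}$. If $a=0$, let ${\cal O}$ be the region $r^2>b$
and put $y=\rho^2$. If $a>0$, let ${\cal O}$ be the region $\rho^2<1/16$, which includes
$r^2<a$, and put $y=1-\rho^2$. There is nothing to remove if $a=0$ and $b=1$. In the other
cases $y\ge15/16$ on ${\cal O}$, while $W\ge2Ny$, and $\av{e^{2Ny}}\le3$ by (\ref{rod}) or
(\ref{coil}). With (\ref{tail}), this gives
\begin{equation}
\Prob({\cal O})\le3e^{-N},\qquad P\le CHe^{-cN}\quad\text{on }{\cal O}.
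\label{outer}
\end{equation}
For $0\le y\le1$ and $n\le N$ we have $|Q_n|\le\max|{\cal P}_{2n+1}'|\le CN^2$. Bernstein's
inequality for the growth of a polynomial outside an interval then gives
$|Q_n|\le CN^2e^{2n\alpha}$ at $y=\cosh^2\alpha$. Since $2\alpha\le\cosh^2\alpha$, we have
$|Q_n|\le CN^2e^{Ny}$ for all $y\ge0$. The region ${\cal O}$ therefore contributes at most
$CN^2e^{-N/2}$ to $\av{Q_n}$.

For $0\le\rho\le1$ define $U(\rho)=4\pi\ell\,rP(r)/\rho$ outside ${\cal O}$, and $U=0$ on
${\cal O}$. Then
\begin{equation}
\left|\av{Q_n}-\int_0^1d\rho\,\rho^2\,UQ_n\right|\le CN^2e^{-N/2}.
\label{coeff}
\end{equation}
If $a>0$, then $\ell H=2N$, $\rho\le r$, and $r/\rho\le4$ outside ${\cal O}$. If $a=0$, then
$\ell r/\rho=b^{3/2}$. In both cases
\begin{equation}
\frac\rho{\ell r}\le H\quad\text{in the window},\qquad
\frac{\ell rH}\rho\le CN^{3/2}\quad\text{outside }{\cal O}.
\label{scale}
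\end{equation}
By (\ref{tail}), $U\le CN^{3/2}e^{-cW}$. The stiffness has now dropped out of the amplitude.

Next we show that there is a polynomial $U_*$ of degree at most $N$ in $\rho^2$ with
\begin{equation}
\sup_{0\le\rho\le1}|U-U_*|\le Ce^{-c\Phi}.
\label{best}
\end{equation}
Consider the even, $\pi$-periodic function $\Gamma(\vartheta)=U(|\cos\vartheta|)$. Let
$\delta=\gamma\Phi/N$, where the absolute constant $\gamma\le1/4$ will be fixed below. Each
point $\vartheta_0\in[0,\pi/2]$ is of one of two kinds.

(i) Suppose that $\vartheta_0\le\Phi/2N$, or that $a>0$ and $\vartheta_0\ge\pi/3$. Then
$\Gamma$ is small for real $|\vartheta-\vartheta_0|\le\delta$. In the first case
$|\vartheta|\le\Phi/N\le1$, so $\rho^2>1/4$. For $b=1$ we have
$1-r^2=\ell\sin^2\vartheta$, and (\ref{Phi}) gives $W\ge tN^2/(4\ell\Phi^2)\ge\Phi/8$. For
$b<1$ we have $W\ge tb/4=N$. In the second case $W\ge2N\sin^2\vartheta\ge N$. Hence, on this
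interval,
\begin{equation}
|\Gamma|\le\eta\equiv CN^{3/2}e^{-c\Phi}.
\end{equation}

(ii) At every other point $\delta\le2\gamma\vartheta_0$, and $\Gamma$ is holomorphic in the
complex disc $|\vartheta-\vartheta_0|\le\delta$. To see this, note that
$r=\sqrt b\cos\vartheta$ if $a=0$, and $r=(1-\ell\sin^2\vartheta)^{1/2}$ if $a>0$. In the
latter case $\vartheta_0<\pi/3$, so $|r|$ and $|\cos\vartheta|$ exceed $1/4$ in the disc when
$\gamma$ is small. Let $x=r(\vartheta_0)$. Then $1-x^2\ge\sin^2\vartheta_0$ if $a=0$, and
$1-x^2=\ell\sin^2\vartheta_0$ if $a>0$. In both cases
\begin{equation}
\left|\frac{dr}{d\vartheta}\right|\le C\sqrt b\,\frac{1-x^2}{\sin\vartheta_0},\qquad
|r-x|\le C\gamma\sqrt b\,(1-x^2)
\end{equation}
throughout the disc. For small $\gamma$ we may apply (\ref{analytic}). As $tb\le4\Phi$, it gives
\begin{equation}
|\Gamma|\le\Gamma_0\equiv CN^{3/2}e^{C_2\gamma^2\Phi},
\end{equation}
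with $C_2$ independent of $\gamma$. The same bound holds on the whole real axis.

Let $m=\lfloor N\delta/12\rfloor$ and $j=m-2$. We may assume $m\ge3$, since otherwise $\Phi$
and $N$ are bounded and $U_*=0$ satisfies (\ref{best}). In both cases there is a polynomial
$T$ of degree less than $j$ such that
\begin{equation}
|\Gamma(\vartheta_0+h)-T(h)|\le\eta+3\Gamma_0\,(2|h|/\delta)^j
\qquad\text{for all real }h .
\label{taylor}
\end{equation}
In case (i) take $T=0$. In case (ii) take the Taylor polynomial of $\Gamma$, whose $i$th
coefficient is at most $\Gamma_0\delta^{-i}$. For $|h|\le\delta/2$ the claim follows by summing
the remainder of the series, and for $|h|\ge\delta/2$ by bounding $\Gamma$ and $T$ separately.

We smooth $\Gamma$ with a standard band-limited kernel,
\begin{equation}
K(h)=\frac{\sin Nh}{\pi h}\left[\frac{\sin(h/h_0)}{h/h_0}\right]^m,\qquad
h_0=\frac{2m}N\le\frac\delta6 .
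\end{equation}
Its Fourier transform is the indicator of $[-N,N]$ convolved with a probability density on
$[-N/2,N/2]$. It equals one near the origin and vanishes outside $[-3N/2,3N/2]$. Consequently
$\int dh\,K(h)T(h)=T(0)$, and $K*\Gamma$ is a polynomial $U_*$ of degree at most $N$ in
$\cos^2\vartheta$. From $|K|\le(N/\pi)\min\{1,(h_0/|h|)^m\}$ we find
$\int dh\,|h|^i|K|\le3m\,h_0^i$ for $0\le i\le j$. Integrating (\ref{taylor}) against $|K|$
and using $|T(0)-\Gamma(\vartheta_0)|\le\eta$, we obtain
\begin{equation}
|K*\Gamma-\Gamma|\le Cm\left(\eta+3^{-j}\Gamma_0\right)
\le CN^{5/2}\left(e^{-c\Phi}+e^{(C_2\gamma^2-\gamma/12)\Phi}\right).
\end{equation}
Fixing $\gamma$ so that also $\gamma\le1/(24C_2)$ proves (\ref{best}).

Finally, let $U_N=\sum_{n\le N}(4n+3)\av{Q_n}Q_n$ be the sum in (\ref{main}). The orthogonal
projection onto $Q_0,\dots,Q_N$ leaves $U_*$ unchanged. It increases the supremum norm by at
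most the factor $\sum_{n\le N}(4n+3)\max Q_n^2\le CN^6$. By (\ref{coeff}) and (\ref{best}),
\begin{equation}
\sup|U-U_N|\le CN^6\left(e^{-c\Phi}+e^{-N/2}\right)\le Ce^{-c\Phi}.
\end{equation}
The first term in (\ref{bound}) is at most $\int_0^1d\rho\,\rho^2|U-U_N|+\Prob({\cal O})$.
By (\ref{outer}) and (\ref{scale}),
$\sup|P-P^{(N)}|\le H\sup|U-U_N|+CHe^{-cN}$. In view of (\ref{peak}), this completes the
proof of (\ref{bound}).

\section{Sharpness of the Rate and Comparison with Earlier Formulas}

Suppose that $L/\xi\le8N$, so that $b=1$. This covers the stiff limit, and also any fixed
stiffness at large $N$. We show that no other choice of coefficients in (\ref{main}) improves
the rate. Precisely, if $\tilde P$ vanishes outside the window and equals $\rho/r$ times a
polynomial of degree at most $N$ in $r^2$ inside it, then
\begin{equation}
\int d^3r\,|P-\tilde P|\ge e^{-C\Phi}.
\label{lower}
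\end{equation}

We need a lower bound on $S(q)$ for $q\le1$. Let $y=1-{\bf u}(s)\cdot{\bf u}(0)$ and
$\beta=1-2y/q$. For $0\le y\le q/2$,
\begin{equation}
\Delta\beta^2\ge\frac2q\,(2-6\beta)\ge-\frac{10}q\,\beta^2 .
\end{equation}
Thus $e^{10ts/q}\beta^2$, stopped when $y$ reaches $q/2$, is a submartingale that starts at
one. The probability that it is not stopped before $s=1$ is therefore at least $e^{-10t/q}$.
Since $1-r^2\le2\int_0^1ds\,y$, it follows that
\begin{equation}
S(q)\ge e^{-10t/q}.
\label{Slower}
\end{equation}

Assume now that the error of $\tilde P$ is at most $e^{-Y}$, where $Y=\kappa\Phi$ and $\kappa$
is a large absolute constant. The integral of $\tilde P$ over the shell $\rho\ge1-\sigma$ is a
polynomial $\Pi(\sigma)$ of degree at most $2N+3\le5N$. For $0\le\sigma\le1$ it differs from
$S(\ell\sigma(2-\sigma))$ by at most $e^{-Y}$. In particular $|\Pi|\le2$ there, and
Bernstein's inequality gives $|\Pi(\sigma)|\le2\exp(10N|\sigma|^{1/2})$ for complex $\sigma$.
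Put
\begin{equation}
\sigma_0=\frac t{768\,\ell\,Y}\le\frac{\Phi^2}{\kappa N^2}\le\frac1\kappa,\qquad
\sigma=\sigma_0\,\frac{(1+\omega)^2}{4\omega},\qquad \Lambda=2^{18},
\end{equation}
where we have used (\ref{Phi}), and regard $\Pi$ as a holomorphic function of $\omega\neq0$.

The circle $|\omega|=1$ maps onto $[0,\sigma_0]$, where $|\Pi|\le4e^{-Y}$ by (\ref{Supper}).
On the circle $|\omega|=\Lambda^2$ we have
$|\Pi|\le2\exp(10\Lambda\Phi/\sqrt\kappa)\le2e^{Y/2}$ for large $\kappa$. Hadamard's
three-circle theorem then gives $|\Pi|\le3e^{-Y/4}$ at $\omega=\Lambda$. At this point,
however, $\sigma_0\Lambda/4\le\sigma\le1$, and (\ref{Slower}) gives
$\Pi\ge e^{-Y/8}-e^{-Y}$. As $Y\ge\kappa$, these two inequalities contradict each other for
large $\kappa$. This proves (\ref{lower}).

The integrated error of (\ref{main}) in the worst case over all persistence lengths therefore
lies between $e^{-CN^{1/3}}$ and $Ce^{-cN^{1/3}}$. An accuracy $\varepsilon$ is reached with
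of order $\log^3(1/\varepsilon)$ moments, however stiff or flexible the chain is. At fixed
stiffness the window eventually becomes the whole interval. The formula is then a partial sum
of a fixed series, which converges uniformly to $P$ with the sharp exponent $N^{2/3}$.

The trial function of Ref.~\cite{HK} behaves like a power of $1-r$ at full extension. By
(\ref{tail}) it is not exact for any stiffness, and it uses moments whose order grows like
$\xi/L$. Its two-dimensional version \cite{HJK}, which includes a fitted polynomial factor, is
close in form to (\ref{main}). Expanding a density in orthogonal polynomials with coefficients
given by its moments is a classical method \cite{Provost}, and it has long been applied to
wormlike chains \cite{Yam}. What is added here is the order-dependent window (\ref{window}),
together with the proof that it makes the convergence uniform in the stiffness.

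The expansions of Daniels \cite{Dan}, of Wilhelm and Frey \cite{WF}, and of Stepanow
\cite{Step} each describe one limit. The closed formula of Becker, Rosa and Everaers
\cite{BRE} interpolates between the limits and agrees very well with Monte Carlo data, but it
has fitted constants and a fixed accuracy. The transfer-matrix method \cite{SS} and the exact
Fourier--Laplace solutions \cite{StSch,MSKS} can reach any accuracy at a given stiffness. They
require a numerical Fourier inversion, which for a stiff chain must resolve a shell of
thickness of order $L/\xi$. To our knowledge, no earlier formula has a proven error bound that
is uniform in the stiffness and can be made arbitrarily small.

We have not evaluated the constants in (\ref{bound}) or tested (\ref{main}) numerically, so we
do not claim that it is more accurate than the fitted formulas at small $N$. The bound is
relative to the peak, and it gives no relative accuracy where $P$ is smaller than the error,
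as for ring closure of very stiff chains. In such regions $P^{(N)}$ may be slightly negative;
replacing it by its positive part does not increase either error in (\ref{bound}).

\end{document}
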